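\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Two-Sided Bounds between Transfer Matrices and Excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zauner \emph{et al.} observed that the eigenvalues $e^{-\varepsilon+i\phi}$ of the ground state transfer matrix of a spin chain mark the minima of the dispersion $E(k)$, and they proved a one-sided bound involving a window of momenta. We prove the correspondence in both directions, for exact ground states of finite or infinite bond dimension. Let $v$ be the Lieb-Robinson velocity and $r(k)$ the distance from $k$ to the nearest point $\phi+i\varepsilon$. We show that $r(k)\geq E(k)/v$ up to an explicit correction of cubic order, and that the coefficient is optimal. Conversely, we show that $r(k)\leq \frac{16}{3\pi}v/E''(k)$ wherever the curvature exceeds a microscopic threshold. This constant is optimal within a factor $1.7$. Every sharp minimum of the dispersion therefore produces transfer matrix spectrum at the corresponding phase. Neither bound assumes a gap, an isolated band or Lorentz invariance. In any dimension we obtain Lipschitz continuity of $E(k)$, analyticity of static structure factors at every gapped momentum, and a lower bound on the correlation length.
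\end{abstract}

\noindent Keywords: Static Correlations, Dispersion Relations, Transfer Matrices, Matrix Product States, Lieb-Robinson Bounds

\section{Introduction}

What does the ground state of a local Hamiltonian reveal about its excitations? The best known answer is exponential clustering: by the Lieb-Robinson bound \cite{LR}, a gap $\Delta$ implies a correlation length $\xi=O(v/\Delta)$ \cite{clustering}. The sharpest general version we know is due to Wang and Hazzard \cite{WH}. If commutators decay at rate $\mu$ outside a light cone of velocity $v$, then
\begin{equation}
\xi^{-1}\geq b(\Delta),\qquad
b(E):=\frac{2\mu}{\pi}\arcsin\tanh\frac{\pi E}{2\mu v}=\frac Ev\Big[1-O\Big(\frac{E^2}{\mu^2v^2}\Big)\Big].
\label{eq:WH}
\end{equation}

Zauner \emph{et al.} \cite{Z} found a much finer relation in simulations with matrix product states (MPS). The phases $\phi$ of the leading transfer matrix (TM) eigenvalues $e^{-\varepsilon+i\phi}$ lie close to the momenta at which the dispersion $E(k)$ has minima, and the $\varepsilon$ are proportional to the minimal energies. This relation is now a standard numerical tool \cite{Rams,Eberharter,review}. It was explained in \cite{Z} by the single mode approximation and by an assumed Lorentz invariance. The rigorous result given there bounds the decay length $\xi_k$ of a momentum-filtered correlation function:
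\begin{equation}
\xi_k\leq\frac1\delta+\frac{v}{E^*(k,\delta)},\qquad E^*(k,\delta)=\min_{|k'-k|\leq\delta}E(k').
\label{eq:Z}
\end{equation}

Two things are missing from \eqref{eq:WH} and \eqref{eq:Z}. First, neither constrains the energy at a prescribed momentum. Second, both go in one direction only: slowly decaying correlations require low energies. To locate minima with the TM one also needs to know that a minimum must appear in its spectrum. We know of no general result of this kind for interacting systems. Related results exist for harmonic lattices \cite{CE} and for frustration-free Hamiltonians \cite{GH,MSW}.

We address both points. Theorem~\ref{thm:1} shows that a single TM eigenvalue bounds the entire dispersion by a relativistic hyperbola. It contains the rate \eqref{eq:WH} for translation invariant systems, is stronger at every momentum with $E(k)>\Delta$, and remains valid when $\Delta=0$. Theorem~\ref{thm:2} is the converse. It shows that the TM responds to the \emph{curvature} of the dispersion.

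The proofs build on several earlier ideas. Analyticity of lattice Green's functions in complex frequency and momentum was derived from Lieb-Robinson bounds in \cite{CHH}, and conformal maps in the frequency variable were used in \cite{WH}. Our enlargement of the domain of \cite{CHH} is a lattice version of the double cone theorem and the Jost-Lehmann-Dyson domain of field theory \cite{JLD,cone}, which Borchers and Buchholz used to constrain spectra without Lorentz symmetry \cite{BB}. Causality also bounds the Taylor coefficients of an analytic dispersion relation in terms of its own radius of convergence \cite{Heller,real}, and the number $16/3\pi$ already occurs in \cite{Heller}. In Theorem~\ref{thm:2} the dispersion need not be analytic, and the radius is a property of the ground state alone.

Section~\ref{s:TM} defines the TM spectrum of an exact ground state, and section~\ref{s:ex} computes it in two examples. Section~\ref{s:main} states the theorems and derives their consequences. Section~\ref{s:trunc} treats approximate MPS. The theorems are proved in the appendices.

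\section{Transfer Matrices of Exact Ground States}
\label{s:TM}

\subsection{Setting}

We consider finite-dimensional spins on $\mathbb Z^d$ with a translation invariant Hamiltonian of finite range. Cylinders count as chains ($d=1$). We fix $\mu,v>0$ such that
\begin{equation}
\|[A(t),B]\|\leq c_X\|A\|\|B\|\,e^{-\mu\dist(X,Y)}\big(e^{\mu v|t|}-1\big)
\label{eq:LR}
\end{equation}
for operators with disjoint finite supports $X$ and $Y$. Distances are Euclidean, and $c_X$ depends only on the shape of $X$. For $d=1$ we require that one constant serves for all intervals $X$. For every $\mu$ such a $v$ exists, because $c_X$ can be taken proportional to the boundary of $X$ \cite{NS}.

Let $|\Psi\rangle$ be a translation invariant ground state of the infinite system. We work in the Hilbert space generated from it by local operators, where $H\geq0$ and $H|\Psi\rangle=0$. We assume that $|\Psi\rangle$ is the only zero energy vector in this space. This holds if the ground state is unique, and it allows further ground states in other sectors. No gap is assumed.

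Let $P(dE,dq)$ be the joint spectral measure of energy and momentum on the orthogonal complement of $|\Psi\rangle$, where translations act as $T^x=\int e^{-iq\cdot x}dP$. Let $\Sigma$ be its support, and define
\begin{equation}
E(k)=\min\{E:\ (E,k)\in\Sigma\ \text{ or }\ (E,-k)\in\Sigma\}.
\end{equation}
With reflection or time reversal symmetry, this is the lowest excitation energy at momentum $k$. It may belong to an isolated band or to the edge of a continuum. Since $\Sigma$ is closed, $E(k)$ is lower semicontinuous.

For local operators we write $A_x=T^xAT^{-x}$ and
\begin{equation}
C_{AB}(x)=\ev{A_xB}-\ev A\ev B,\qquad S_{AB}(q)=\sum_xe^{-iq\cdot x}C_{AB}(x).
\end{equation}
A priori the structure factor $S_{AB}$ is only a measure. Functions and measures of momentum are extended periodically to $\mathbb R^d$.

\subsection{Finite Bond Dimension}
\label{ss:finite}

Let $d=1$. Call local operators $A,B$ a \emph{split pair} if $A$ is supported on sites $x\geq0$ and $B$ on sites $x<0$. For a split pair define
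\begin{equation}
\mathcal R_{AB}(q)=\sum_{n\geq0}e^{-iqn}C_{AB}(n),\qquad \im q<0 .
\label{eq:res}
\end{equation}
Suppose that $|\Psi\rangle$ is an injective MPS with matrices $M^s$. Its TM is $\mathcal T=\sum_s\bar M^s\otimes M^s$, with fixed points $(0|$ and $|0)$. Put $Q=1-|0)(0|$ and $\mathcal E=Q\mathcal T$. In terms of the operator transfer matrices $\mathcal J_A,\mathcal J_B$ of \cite{Z},
\begin{equation}
\mathcal R_{AB}(q)=(0|\mathcal J_B\,Q\,(1-e^{-iq}\mathcal E)^{-1}\mathcal J_A|0).
\label{eq:resMPS}
\end{equation}
By injectivity, every matrix is the $\mathcal J$ of some local operator. Hence for each nonzero eigenvalue $\lambda_j=e^{-\varepsilon_j+i\phi_j}$ of $\mathcal E$ there is a split pair with $C_{AB}(n)=f\lambda_j^n$ and $f\neq0$. The poles of the functions \eqref{eq:resMPS} are thus exactly the points $q=\phi_j+i\varepsilon_j$, modulo $2\pi$.

\subsection{Infinite Bond Dimension}

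Most ground states are not finite MPS. The resolvent elements \eqref{eq:res} exist nevertheless, and we use them to define the spectrum.

Let $\Omega\subset\mathbb C$ be open, convex and symmetric about the real axis. We call $\Omega$ \emph{spectrum-free} if every $\mathcal R_{AB}$ continues holomorphically to $\Omega$ and, for each compact $\mathcal K\subset\Omega$,
\begin{equation}
|\mathcal R_{AB}(q)|\leq C_{\mathcal K}\|A\|\|B\|\qquad\text{for all $q\in\mathcal K$ and all split pairs.}
\label{eq:free}
\end{equation}
For real $k$, let $r(k)\in[0,\infty]$ be the radius of the largest spectrum-free disc centred at $k$. For an injective MPS,
\begin{equation}
r(k)=\min_j\sqrt{\varepsilon_j^2+(k-\phi_j)^2}.
\end{equation}
In general, if $r(k)<\infty$, bounded continuation fails at some point $\phi+i\varepsilon$ at distance $r(k)$ from $k$. We call this a \emph{singular point}. It takes the place of an eigenvalue.

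The definition does not depend on a choice of virtual space. Suppose that $C_{AB}(n)=(B|\mathcal E^n|A)$ for a contraction $\mathcal E$ on some Banach space, with vectors bounded by the operator norms. Then any disc on which $e^{iq}$ avoids the spectrum of $\mathcal E$ is spectrum-free. An upper bound on $r(k)$ therefore forces spectrum in every such representation.

Finally, $\overline{\mathcal R_{AB}(-\bar q)}=\mathcal R_{A^\dagger B^\dagger}(q)$, so $r(-k)=r(k)$.

\section{Exactly Solvable Examples}
\label{s:ex}

Two limits of the XY chain
\begin{equation}
H=-\sum_j\big[(1+\gamma)S^x_jS^x_{j+1}+(1-\gamma)S^y_jS^y_{j+1}+gS^z_j\big],\qquad g>1,
\end{equation}
show what a general theorem can and cannot say. We use its exact solution \cite{XY}.

\subsection{The Ising Chain}
\label{ss:ising}

For $\gamma=1$ the fermions have energy $\omega(k)=[(g-1)^2+4g\sin^2(k/2)]^{1/2}$. This function is subadditive, so $E(k)=\omega(k)$. The correlation function $\ev{S^x_0S^x_n}$ is asymptotically proportional to $n^{-1/2}g^{-n}$. The series \eqref{eq:res} therefore diverges as $q\to i\log g$, and
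\begin{equation}
r(k)\leq\sqrt{k^2+\log^2g}.
\end{equation}

Every $v>2\sqrt g\,\sinh(\mu/2)/\mu$ is admissible in \eqref{eq:LR}. To see this, note that the one-particle propagator is a combination of $\cos\omega t$ and $\sin(\omega t)/\omega$ with trigonometric polynomial coefficients. It is entire in $k$, and on $|\im k|=\mu$ we have $|\im\omega|\leq|\im 2\sqrt g\sin(k/2)|\leq2\sqrt g\sinh(\mu/2)$. Its kernel is thus $O(e^{\mu(v|t|-|x|)})$. Now let $X$ be an interval and $h$ the sum of the two bonds leaving it. The interaction picture gives $\|[A(t),B]\|\leq2\|A\|\,|\int_0^t\|[h(s),B]\|ds|$. Since $h$ is bilinear in the fermions, \eqref{eq:LR} follows with a uniform constant. Other sets $X$ can be enclosed in an interval.

Letting first $g\to1$ and $k\to0$, and then $\mu\to0$, we can take $v\to1$. In this limit
\begin{equation}
\limsup\frac{v\,r(k)}{E(k)}\leq1,\qquad \frac{E(0)E''(0)}{v^2}\to1 .
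\label{eq:ising}
\end{equation}

\subsection{The Polarized Chain}
\label{ss:pol}

For $\gamma=0$ the ground state is a product state, so $r(k)=\infty$. Near $k=0$ we have $E(k)=g-\cos k$, and the gap $g-1$ can be arbitrarily small. A low minimum therefore need not leave any trace in the TM. The difference from the Ising chain is that here $E''(0)$ stays bounded as the gap closes.

\section{Static Correlation Functions and Excitations}
\label{s:main}

\subsection{From the Transfer Matrix to the Dispersion}

Put $a=\pi/2\mu$ and define the convex set
\begin{equation}
\Omega_R=\big\{p\in\mathbb C:\ |\im p|<\mu,\ \ \cosh(a\re p)<\cosh(aR)\cos(a\im p)\big\}.
\label{eq:Omega}
\end{equation}
Mapping the strip to a half-plane by $e^{ap}$ shows that $\Omega_R$ is the disc of radius $R$ about $0$ in the hyperbolic metric $|dp|/\cos(a\im p)$. For $R\ll\mu$ it is nearly the ordinary disc $|p|<R$.

\begin{theorem}\label{thm:1}
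The following hold for all real momenta $k,k'$.
\begin{itemize}
\item[(a)] In any dimension, $|E(k)-E(k')|\leq v|k-k'|$.
\item[(b)] In any dimension, $S_{AB}$ is a continuous function on the ball $|q-k|<E(k)/v$. For each real unit vector $\hat e$, the function $p\mapsto S_{AB}(k+p\hat e)$ continues holomorphically to $\Omega_{E(k)/v}$.
\item[(c)] For $d=1$, the set $k+\Omega_{E(k)/v}$ is spectrum-free.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{a:1}. A straight segment of length $\ell<\mu$ starting at $0$ has hyperbolic length at most $\int_0^\ell ds/\cos(as)$. Part (c) thus gives
\begin{equation}
r(k)\geq b(E(k)),
\label{eq:lower}
\end{equation}
with $b$ as in \eqref{eq:WH}. In the same way, every eigenvalue or singular point with $\varepsilon<\mu$ satisfies
\begin{equation}
E(k)\leq\frac{v}{\cos(a\varepsilon)}\sqrt{\varepsilon^2+(k-\phi)^2}\qquad\text{for all }k.
\label{eq:hyperbola}
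\end{equation}
The relativistic dispersion assumed in \cite{Z} is therefore a rigorous upper bound, with the Lieb-Robinson velocity as the speed of light. By \eqref{eq:ising}, the leading coefficient in \eqref{eq:lower} and \eqref{eq:hyperbola} cannot be improved, either at the bottom of the hyperbola or on its flanks.

\subsection{From the Dispersion to the Transfer Matrix}

Section~\ref{ss:pol} shows that a converse cannot depend on $E(k)$ alone. We state it in terms of second differences, so that no smoothness is needed.

\begin{theorem}\label{thm:2}
For real momenta $k$ and $\delta$ with $|\delta|<r_0$,
\begin{equation}
E(k+\delta)+E(k-\delta)\leq2E(k)+\frac{16}{3\pi}\,\frac{v|\delta|^2}{r_0}
\label{eq:upper}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $d=1$ and $r_0=\min\{r(k),\mu\}$.
\item[(b)] $d$ is arbitrary and $r_0=\min\{1/\xi,\mu\}$. Here $\xi$ is such that, for some $N$, each local $B$ with support $Y$ has a constant $C_B$ with
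\begin{equation}
|\ev{AB}-\ev A\ev B|\leq C_B\|A\|(1+\diam X)^Ne^{-\dist(X,Y)/\xi}
\label{eq:cluster}
\end{equation}
for all local $A$ with support $X$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{a:2}. By \eqref{eq:ising} and \eqref{eq:lower}, the constant $16/3\pi\approx1.70$ cannot be replaced by any number below $1$.

Part (b) is a lower bound on the correlation length. If $E$ has curvature $1/m_{\rm eff}>0$ at some point and in some direction, then
\begin{equation}
\max\{\xi,\mu^{-1}\}\geq\frac{3\pi}{16}\,\frac1{m_{\rm eff}\,v}.
\end{equation}
The right-hand side is essentially the Compton wavelength of the excitation. Part (b) also excludes a conical zero of $E(k)$ above an exponentially clustering ground state, such as an injective MPS. Soft dispersion has been studied as a consequence of frustration-freeness \cite{MSW}. Here it follows from clustering, whether or not the Hamiltonian is frustration-free.

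\subsection{Location and Magnitude of the Minima}

The two theorems together give the correspondence observed in \cite{Z}, with explicit errors.

\begin{corollary}\label{cor}
Let $d=1$.
\begin{itemize}
\item[(a)] Let $E$ be twice differentiable at a local minimum $k_{\min}$ of energy $E_{\min}>0$. Write $E''(k_{\min})=c^2/E_{\min}$, as for a relativistic particle of velocity $c$. If $16vE_{\min}<3\pi\mu c^2$, then
\begin{equation}
b(E_{\min})\leq r(k_{\min})\leq\frac{16}{3\pi}\,\frac{vE_{\min}}{c^2}.
\label{eq:two}
\end{equation}
\item[(b)] If $r(k)=0$, then $E(k)=0$. Conversely, if $E(k)=0$ and $E(k+\delta)/\delta^2$ is unbounded as $\delta\to0$, then $r(k)=0$.
\end{itemize}
\end{corollary}

\begin{proof}
The lower bound in (a) and the first claim in (b) follow from \eqref{eq:lower}. Letting $\delta\to0$ in \eqref{eq:upper} bounds $\min\{r(k_{\min}),\mu\}$ by the right-hand side of \eqref{eq:two}, which is smaller than $\mu$. Finally, if $E(k)=0$ and $r(k)>0$, then \eqref{eq:upper} gives $E(k+\delta)=O(\delta^2)$.
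\end{proof}

In case (a) there is thus an eigenvalue or singular point for which both $|\phi-k_{\min}|$ and $\varepsilon$ are at most $1.7\,vE_{\min}/c^2$. If $E_{\min}$ is the gap, then also $\varepsilon\geq b(E_{\min})$. The characteristic velocity $E_{\min}/\varepsilon$ of \cite{Z} then lies between $3\pi c^2/16v$ and $v[1+O(E_{\min}^2/\mu^2v^2)]$.

On approaching a critical point with $c$ bounded below, the phase converges to the momentum of the minimum with an error $O(E_{\min})$. In a gapless chain whose zeros are conical, the TM spectrum touches the unit circle exactly at the gapless momenta. This justifies reading such momenta off the TM.

\subsection{Momentum-Filtered Correlation Functions}

To compare with \eqref{eq:Z}, let $d=1$ and
\[
C_k(\ell)=N_\sigma\sum_ne^{-n^2/2\sigma}e^{-ikn}C_{AB}(\ell+n),\qquad N_\sigma^{-1}=\sum_ne^{-n^2/2\sigma}.
\]
As in \cite{Z}, the variance is taken proportional to the distance, $\sigma=\sigma_0\ell$. Poisson summation gives
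\[
|C_k(\ell)|\leq\Big|\int_{\mathbb R}e^{iq\ell-\sigma(q-k)^2/2}S_{AB}(q)\frac{dq}{2\pi}\Big|.
\]
Let $0<y<b^*:=b(E^*(k,\delta))$. By Theorem~\ref{thm:1}(b), we may replace the interval $|q-k|\leq y+\delta$ by the arc $q=k+(y+\delta)\cos\theta+iy\sin\theta$, $0\leq\theta\leq\pi$. Choose $\sigma_0=2y/[y^2+(y+\delta)^2]$. Since $\sin\theta\geq\sin^2\theta$, the exponential is at most $e^{-\ell\sigma_0(y+\delta)^2/2}$ on the arc. The remaining Gaussian tails decay at the same rate. Letting $y\to b^*$ gives
\begin{equation}
\xi_k\leq\frac1{b^*}+\frac{b^*}{(b^*+\delta)^2}\qquad\text{for all }\delta\geq0.
\end{equation}
At low energies the first term is $v/E^*$. The second is at most a quarter of the term $1/\delta$ in \eqref{eq:Z}, and it stays finite at $\delta=0$.

\section{Truncation to Finite Bond Dimension}
\label{s:trunc}

A variational MPS only approximates the ground state, so its TM may have eigenvalues in the region excluded by Theorem~\ref{thm:1}. The uniform bound \eqref{eq:free} shows that they carry little weight.

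\begin{proposition}
Let $\mathcal K$ be a compact subset of a spectrum-free set $\Omega$. There are $C,\alpha>0$ with the following property. If $q\in\mathcal K$, and a split pair of unit norm satisfies $|C_{AB}(n)-fe^{iqn}|\leq\eta\leq1$ for $0\leq n\leq L$, then
\[
|f|\leq C(\eta^\alpha+e^{-\alpha L}).
\]
\end{proposition}

\begin{proof}
As a function of $\lambda=e^{iq}$, $\mathcal R_{AB}$ is holomorphic on the connected set $\{|\lambda|>1\}\cup e^{i\Omega}$. Let $Z$ be the compact complement of this set. By Runge's theorem there is a polynomial $p$ with $|p(e^{iq})|>1$ and $|p|<1/2$ on $Z$. Finitely many polynomials suffice for all $q\in\mathcal K$.

Write $p(\lambda)^m=\sum_np_n\lambda^n$. Then $\sum_n|p_n|\leq M^m$ for a constant $M\geq1$. Integrating along a contour close to $Z$ gives
\[
\Big|\sum_np_nC_{AB}(n)\Big|=\Big|\oint p(\lambda)^m\,\mathcal R_{AB}\frac{d\lambda}{2\pi i\lambda}\Big|\leq C2^{-m}.
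\]
Hence $|f|\leq C2^{-m}+\eta M^m$ whenever $m\deg p\leq L$. Take the largest such $m$ with $\eta(2M)^m\leq1$.
\end{proof}

By section~\ref{ss:finite}, each eigenvalue of an injective MPS comes with a correlation function of the form $fe^{iqn}$. If the MPS reproduces the exact correlation function to accuracy $\eta$ up to distance $L$, an eigenvalue violating \eqref{eq:hyperbola} must therefore have a small form factor $f$.

In the other direction, suppose that a sequence of MPS converges to $|\Psi\rangle$ on local observables. If their resolvents obeyed \eqref{eq:free} uniformly on some disc, Vitali's theorem would make that disc spectrum-free for $|\Psi\rangle$. So on any disc about $k_{\min}$ larger than the upper bound in \eqref{eq:two}, the truncated resolvents must have poles or become unbounded.

\section{Conclusions}

We have bounded the distance from a momentum to the TM spectrum on both sides. The excitation energy gives a lower bound with the optimal leading coefficient. The curvature of the dispersion gives an upper bound. Together they establish the correspondence of \cite{Z} for sharp minima, and the polarized chain shows that it fails for shallow ones.

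Several questions remain open. The best constant in Theorem~\ref{thm:2} lies between $1$ and $16/3\pi$. The two sides of \eqref{eq:two} differ by a factor of about $1.7\,v^2/c^2$, so quantitative use needs a good Lieb-Robinson velocity. We have treated excitations created by local operators, and have not treated kinks and the mixed TM, or continuum models. Our bounds also do not explain why the eigenvalues of truncated transfer matrices arrange themselves along rays.

\appendix
\numberwithin{equation}{section}

\section{Derivation of the domain of analyticity}
\label{a:1}

This appendix proves Theorem~\ref{thm:1}. We choose units with $v=1$. The letter $C$ denotes constants that may change from line to line.

Fix local $A,B$. Let $\nu_+$ be the measure $\ev{AP(\cdot)B}$, and let $\nu_-$ be the image of $\ev{BP(\cdot)A}$ under $(E,q)\mapsto(-E,-q)$. With $\rho=\nu_+-\nu_-$,
\begin{equation}
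K(t,x):=\ev{[A_x(t),B]}=\int e^{i(q\cdot x-Et)}\,d\rho(E,q).
\end{equation}
The measure $\rho$ is supported in $\Sigma\cup(-\Sigma)$ and has total variation at most $2\|A\|\|B\|$ per Brillouin zone. Because $P$ has no weight at $E=0$, the measures $\nu_+$ and $-\nu_-$ are the restrictions of $\rho$ to $E>0$ and $E<0$.

We use the edge-of-the-wedge theorem in its standard distributional form \cite{edge}. Functions that are holomorphic in two opposite wedges, and grow at most like an inverse power towards the real edge, have distributional boundary values. If these agree on a real open set, the functions have a common holomorphic extension to a complex neighbourhood of that set.

\subsection{The Green's Function}

Interpolating between \eqref{eq:LR} and the trivial bound gives $|K(t,x)|\leq Ce^{\kappa(|t|-|x|)}$ for all $0\leq\kappa\leq\mu$. Therefore
\begin{equation}
G(z,q)=i\int_0^{\pm\infty}dt\sum_xe^{i(zt-q\cdot x)}K(t,x)
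\label{eq:G}
\end{equation}
is holomorphic in the wedges $\mathcal W_\pm=\{|\im q|<\min(\mu,\pm\im z)\}$. Choosing $\kappa$ halfway between the two sides of this inequality gives
\[
|G(z,q)|\leq C\big[\min(\mu,|\im z|)-|\im q|\big]^{-d-1}.
\]
For real $q$, comparison of Fourier coefficients gives the identity of measures
\begin{equation}
G(z,q)\frac{dq}{(2\pi)^d}=\int_E\frac{\rho(dE,dq)}{E-z}.
\label{eq:spectral}
\end{equation}
The jump of $G$ across the real edge is thus a nonzero multiple of $\rho$.

Fix $k$ and $0<R<E(k)$. The segment $[-R,R]\times\{k\}$ does not meet the support of $\rho$. Hence $G$ extends holomorphically to a convex complex neighbourhood $\mathcal N$ of this segment.

\subsection{Continuation beyond the Wedges}

Restrict $G$ to $q=k+p\hat e$, and introduce light cone variables $u_1=z+p$ and $u_2=z-p$. The function
\begin{equation}
\psi(\zeta)=\frac1a\log\frac{e^\zeta+e^{-aR}}{1+e^{\zeta-aR}}
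\end{equation}
maps $|\im\zeta|<\pi$ conformally onto the strip $|\im u|<2\mu$ with the real half-lines $|u|\geq R$ removed. It preserves the sign of the imaginary part, has bounded derivative on $\mathbb R$, and tends to $\pm R$ as $\re\zeta\to\pm\infty$. Its inverse is given by
\begin{equation}
e^\zeta=\frac{\sinh[a(R+u)/2]}{\sinh[a(R-u)/2]}.
\label{eq:inverse}
\end{equation}

Let $F(\zeta_1,\zeta_2)$ be the value of $G$ at $u_j=\psi(\zeta_j)$, and write $\theta_j=\im\zeta_j$. The tubes $\mathcal Z_\pm=\{0<\pm\theta_1,\pm\theta_2<\pi\}$ are mapped into $\mathcal W_\pm$, so $F$ is holomorphic on them. We extend $F$ to their convex hull
\[
\mathcal Z=\{|\theta_1|<\pi,\ |\theta_2|<\pi,\ |\theta_1-\theta_2|<\pi\}.
\]
For $\zeta\in\mathcal Z$ there are $s_-<0<s_+$ with $(\zeta_1+is_\pm,\zeta_2+is_\pm)\in\mathcal Z_\pm$. Define
\begin{equation}
\tilde F(\zeta)=\frac1{2\pi i}\Big(\int_{\mathbb R+is_-}-\int_{\mathbb R+is_+}\Big)F(\zeta_1+s,\zeta_2+s)\,\frac{e^{-s^2}}{s}\,ds .
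\label{eq:cauchy}
\end{equation}
As $\re s\to\pm\infty$, the point $(z,q)$ tends to $(\pm R,k)\in\mathcal N$, so $F$ is bounded on both lines. The integral therefore converges, does not depend on the choice of $s_\pm$, and is holomorphic on $\mathcal Z$.

Suppose that $\zeta_1-\zeta_2$ is real and small. If $\zeta_2+s$ is not real, the argument of $F$ lies in $\mathcal Z_\pm$. If it is real, then $z\in(-R,R)$ and $|p|\leq C|\zeta_1-\zeta_2|$, so the point lies in $\mathcal N$. The only singularity between the two lines is thus the pole at $s=0$, and $\tilde F(\zeta)=F(\zeta)$. By the identity theorem in the variable $\zeta_1-\zeta_2$, we have $\tilde F=F$ on all of $\mathcal Z_\pm$.

The image of $\mathcal Z$ meets $\mathcal W_\pm$ exactly in the image of $\mathcal Z_\pm$. We have therefore obtained a single-valued extension, which we again call $G$.

\subsection{Proof of Part (a)}

The real points of $\mathcal Z$ correspond to the diamond $|z|+|p|<R$. The construction applies equally to all real base points near $k$, and \eqref{eq:cauchy} depends continuously on the base point. Since $\hat e$ is arbitrary, $G(E+i\eta,q)-G(E-i\eta,q)\to0$ as $\eta\to0$, locally uniformly on the double cone $|E|+|q-k|<R$.

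It follows that $\rho$ vanishes on the double cone, and so do $\nu_+$ and $\nu_-$ separately. This holds for all local $A,B$, so $\Sigma$ and $-\Sigma$ avoid the double cone. Hence $E(q)\geq R-|q-k|$. Letting $R\to E(k)$ and exchanging $k$ and $q$ proves (a). In particular, $E(k)$ is finite everywhere.

\subsection{Proof of Part (b)}

We first show that $(z,p)=(iy,p)$ lies in the domain of $G$ for all real $y$ and all $p\in\Omega_R$. For $|y|\geq\mu$ it lies in $\mathcal W_\pm$. For $|y|\leq\mu$ we have $|\re u_j|<R$ and $|\im u_j|<2\mu$, so $\zeta_1,\zeta_2$ are defined. By \eqref{eq:inverse},
\[
e^{\zeta_1-\zeta_2}=\frac{\cosh a(R+p)-\cos ay}{\cosh a(R-p)-\cos ay}.
\]
At $p=0$ we have $\theta_1=\theta_2$. By connectedness, it suffices to show that this ratio is never negative.

Suppose that it equals $-w$ with $w>0$. Then $V=e^{ap}$ solves $\alpha_+V^2-2V\cos ay+\alpha_-=0$, where
\[
\alpha_\pm=\frac{e^{\pm aR}+we^{\mp aR}}{1+w},\qquad \alpha_++\alpha_-=2\cosh aR,\qquad\alpha_+\alpha_->1 .
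\]
The roots are complex conjugates, so $\re V=\cos(ay)/\alpha_+$ and $|V|^2=\alpha_-/\alpha_+$. Hence
\[
2\cosh(aR)\re V=(1+|V|^2)\cos ay\leq1+|V|^2 .
\]
After division by $2|V|$, this contradicts \eqref{eq:Omega}.

Next we express $S_{AB}$ through $G$. For $E\neq0$,
\[
\mathbf 1_{E>0}=\frac12+\frac1\pi\arctan\frac E{2\mu}+\frac1{2\pi}\int_{-2\mu}^{2\mu}\frac{dy}{E-iy}.
\]
Integrate this against $\rho$, multiplied by a test function supported in $|q-k|<R$. By (a), $|E|$ is bounded away from zero on the support, so the integrals can be exchanged. With \eqref{eq:spectral} we find on this ball
\begin{equation}
S_{AB}(q)=\sum_xe^{-iq\cdot x}U(x)+\frac1{2\pi}\int_{-2\mu}^{2\mu}G(iy,q)\,dy,
\label{eq:S}
\end{equation}
where
\begin{align}
U(x)&=\int e^{iq\cdot x}\Big[\frac12+\frac1\pi\arctan\frac E{2\mu}\Big]d\rho\nonumber\\
&=\frac12K(0,x)+\frac1{2\pi i}\int_0^\infty\frac{e^{-2\mu t}}t\big[K(-t,x)-K(t,x)\big]dt.
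\label{eq:U}
\end{align}
The first line gives $|U(x)|\leq2\|A\|\|B\|$. The second line and \eqref{eq:LR} give $|U(x)|\leq Ce^{-\mu|x|}$. Both terms of \eqref{eq:S} are therefore continuous on the ball and holomorphic in $p\in\Omega_R$. Letting $R\to E(k)$ proves (b).

\subsection{Proof of Part (c)}

Let $d=1$, and let $A,B$ be a split pair of unit norm. The series $\mathcal L(q)=\sum_{x<0}e^{-iqx}C_{AB}(x)$ is holomorphic for $\im q>0$ and bounded there by $1/\im q$. The boundary values satisfy $\mathcal R_{AB}+\mathcal L=S_{AB}$. By (b) and the edge-of-the-wedge theorem in one variable, $S_{AB}-\mathcal L$ continues $\mathcal R_{AB}$ to $k+\Omega_R$.

It remains to prove \eqref{eq:free}. From now on, constants do not depend on $A$ or $B$.

\emph{Bound in the wedges.} We have $|K(t,x)|\leq2$ for all $x$. For $x\geq0$, the bound \eqref{eq:LR} holds with a uniform constant. If $\im q>0$, the sum over $x<0$ in \eqref{eq:G} converges by the trivial bound alone. Thus
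\begin{equation}
|G(z,q)|\leq Cm^{-2}\quad\text{if}\quad m:=\min\{\im q,\ \mu-\im q,\ |\im z|-\im q\}>0 .
\label{eq:uniform}
\end{equation}

\emph{Bound on the imaginary frequency axis.} Fix a compact $\mathcal K\subset\Omega_R$, and let $p\in\mathcal K$ with $\kappa=\im p>0$. We claim that
\begin{equation}
|G(iy,k+p)|\leq C\kappa^{-3}\qquad\text{for all real }y.
\label{eq:claim}
\end{equation}
Let $\gamma>0$ be a small constant, to be chosen depending on $\mathcal K$. For $|y|\geq(1+\gamma)\kappa$ the claim follows from \eqref{eq:uniform}.

Otherwise $|y|\leq\mu$, provided that $\gamma$ is small. The corresponding $\zeta$ then lies in a compact subset of $\mathcal Z$ determined by $\mathcal K$. On it, $\re\zeta_j$ is bounded and $|\theta_1|,|\theta_2|,|\theta_1-\theta_2|\leq\pi-2c_0$ for some $c_0>0$. A direct calculation gives
\[
a\im\psi(x+i\theta)=\arg\big[\cosh x+\cosh(aR+i\theta)\big].
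\]
For $|\theta|\leq\pi-c_0$, it follows that $|\im\psi|$ stays bounded away from $2\mu$, and that $\im\psi$ is comparable to $\theta/\cosh x$. So there is a constant $\Lambda$, independent of $\gamma$, with
\begin{equation}
\Lambda^{-1}\leq\frac{\im\psi(\zeta_j+s)}{\theta_j+\im s}\cosh(\re s)\leq\Lambda
\qquad\text{for }|\theta_j+\im s|\leq\pi-c_0 .
\label{eq:compare}
\end{equation}

Put $\epsilon=\Lambda\gamma\kappa$. At $s=0$ we have $\im u_1=y+\kappa>-\gamma\kappa$ and $\im u_2=y-\kappa<\gamma\kappa$. Moreover, either $\im u_1\geq\kappa$ or $\im u_2\leq-\kappa$. By \eqref{eq:compare},
\[
\theta_1>-\epsilon,\qquad\theta_2<\epsilon,\qquad\theta_1-\theta_2\geq\kappa/\Lambda-\epsilon .
\]
Choose $\gamma\leq1/(4\Lambda^4)$ so small that $2\epsilon\leq c_0$, and use \eqref{eq:cauchy} with $s_+=2\epsilon-\theta_2$ and $s_-=-2\epsilon-\theta_1$. Then $|s|\geq\epsilon$ on both lines.

On the upper line, the arguments of $F$ have imaginary parts $\theta_1-\theta_2+2\epsilon\in[\kappa/\Lambda,\pi-c_0]$ and $2\epsilon$. By \eqref{eq:compare},
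\[
\im u_1\geq2\im u_2,\qquad \im u_2\geq2\gamma\kappa/\cosh(\re s).
\]
Now $\im q=(\im u_1-\im u_2)/2$ and $\im z-\im q=\im u_2$, while $\mu-\im q$ is bounded below. Hence $m\geq\kappa/[C\cosh(\re s)]$. The lower line is treated in the same way, with $(u_1,u_2)$ replaced by $(-u_2,-u_1)$. Inserting \eqref{eq:uniform} into \eqref{eq:cauchy} proves \eqref{eq:claim}.

\emph{Bound across the real axis.} By \eqref{eq:U}, $|U(x)|\leq2$ for $x<0$ and $|U(x)|\leq Ce^{-\mu x}$ for $x\geq0$. Together with \eqref{eq:S} and \eqref{eq:claim}, this gives
\[
|\mathcal R_{AB}(q)|\leq C|\im q|^{-3}
\]
on the upper half of $k+\mathcal K$. On the lower half, the same bound is immediate from \eqref{eq:res}.

Each real point of $k+\Omega_R$ is the centre of a closed disc inside $k+\Omega_R$, with real endpoints $q_\pm$. On the boundary of this disc, $|(q-q_+)(q-q_-)|=(q_+-q_-)|\im q|$. The maximum principle for $[(q-q_+)(q-q_-)]^3\mathcal R_{AB}(q)$ then bounds $\mathcal R_{AB}$ uniformly near the centre. This proves \eqref{eq:free} on $k+\Omega_R$, and $R\to E(k)$ gives (c). \qed

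\section{Derivation of the bound on the curvature}
\label{a:2}

This appendix proves Theorem~\ref{thm:2}. The hypothesis on the ground state gives a light cone bound for the time-dependent correlation function itself, and not only for the commutator. We then compare its decay in imaginary time at the three momenta $k$ and $k\pm\delta$.

Fix $0<r_1<r_2<r_0$. Let $\mathcal D$ be the disc $|q-k|\leq r_2$ in case (a), and the set $|\im q|\leq r_2$ in case (b).

\subsection{The Time-Dependent Structure Factor}

Let $O$ be a fixed local operator. For $A$ supported in the ball of radius $\ell$ about the origin, $S_{AO}$ is holomorphic near $\mathcal D$, and
\begin{equation}
|S_{AO}(q)|\leq C\|A\|(1+\ell)^{N'}e^{\ell|\im q|},\qquad q\in\mathcal D,
\label{eq:Sbound}
\end{equation}
with $C,N'$ independent of $A$ and $\ell$. In case (b) this follows by summing \eqref{eq:cluster}. In case (a), let $O$ be supported in $[-\ell_0,\ell_0]$, put $n=\ell+\ell_0+1$, and write
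\[
S_{AO}(q)=\sum_{|x|<n}e^{-iqx}C_{AO}(x)+e^{-iqn}\mathcal R(q)+e^{iqn}\mathcal R'(-q).
\]
Here $\mathcal R$ and $\mathcal R'$ belong to split pairs formed from translates of $A$ and $O$. Now use \eqref{eq:free} and $r(-k)=r(k)$.

Let $\nu=\ev{O^\dagger P(\cdot)O}$, which is a positive measure. For $\im t\leq0$ and real $q\in\mathcal D$, define $W$ by
\begin{equation}
W(t,q)\frac{dq}{(2\pi)^d}=\int_Ee^{-iEt}\,\nu(dE,dq).
\label{eq:W}
\end{equation}
This is the structure factor of the pair $O^\dagger(t),O$. We need three properties of it.

\emph{Real times.} Taking normalized partial traces outside successive balls gives a decomposition $O^\dagger(t)=\sum_\ell A^{(\ell)}(t)$, where $A^{(\ell)}(t)$ is supported in the ball of radius $\ell$. By \eqref{eq:LR} and \cite{BHV}, $\|A^{(\ell)}(t)\|\leq C\min\{1,e^{\mu(v|t|-\ell)}\}$. Summing \eqref{eq:Sbound} and using $r_2<\mu$ gives
\begin{equation}
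|W(t,q)|\leq C(1+|t|)^{N'+1}e^{v|t||\im q|},\qquad t\in\mathbb R,\ q\in\mathcal D .
\label{eq:realt}
\end{equation}

\emph{Joint analyticity.} The function $W$ is continuous on $\{\im t\leq0\}\times\mathcal D$ and holomorphic in the interior.

In case (a) we use Araki's theorem \cite{Araki}: for a finite-range chain and a local operator, the series $O^\dagger(t)=\sum_n(it)^n\,\mathrm{ad}_H^n(O^\dagger)/n!$ converges absolutely in norm for every complex $t$. The $n$th term is supported within distance $O(n)$ of the origin. By \eqref{eq:Sbound}, the corresponding series for $W$ converges locally uniformly on $\mathbb C\times\mathcal D$.

In case (b), let $w(t,x)$ be the connected correlation function of $O_x^\dagger(t)$ and $O$, and take $r_2<\kappa<r_0$. The decomposition above and \eqref{eq:cluster} give $|w(t,x)|\leq C(1+|t|)^{N+1}e^{\kappa(v|t|-|x|)}$ for real $t$. In the lower half-plane, $w(\cdot,x)$ is holomorphic and bounded by $\|O\|^2$. Apply the two-constants theorem to the interval $|t|\leq|x|^{1/2}$, whose harmonic measure tends to one as $|x|\to\infty$. This gives $|w(t,x)|\leq e^{-\kappa|x|(1-o(1))}$, uniformly for bounded $t$ with $\im t\leq0$. The Fourier series for $W$ therefore converges locally uniformly.

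\emph{Real momenta.} Test \eqref{eq:W} against nonnegative functions concentrated near $q$. Since $W$ is continuous and $E(q)$ is lower semicontinuous,
\begin{equation}
|W(t,q)|\leq W(0,q)\,e^{E(q)\im t}\leq Ce^{E(q)\im t}
\label{eq:realq}
\end{equation}
for $\im t\leq0$ and real $q$ in the interior of $\mathcal D$.

\subsection{An Analytic Disc}

We construct a disc in the variables $(t,q)$ such that at each boundary point either $t$ or $q$ is real. From here on the momentum shift is written $\delta\hat e$, with $0<\delta<\delta'<r_1$.

The map $J(\zeta)=2\zeta/(1+\zeta^2)$ sends the unit disc conformally onto the plane with the real half-lines $|x|\geq1$ removed. Put $\beta=J(\delta/r_1)$, $\beta'=J(\delta'/r_1)$ and $Z=\beta J(\zeta)$. Define
\begin{equation}
\chi(\zeta)=r_1J^{-1}(Z),\qquad
\tau(\zeta)=\frac{-i(\beta+\beta')}{\sqrt{\beta^2-Z^2}+\sqrt{\beta'^2-Z^2}},
\end{equation}
where both roots have positive real part.

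Both functions are holomorphic in the unit disc and continuous on its closure. The function $\chi$ is odd, and it maps onto the disc of radius $r_1$ slit along $\pm[\delta,r_1)$. The function $\tau$ is even, with $\im\tau<0$ in the interior and $\tau(0)=-i$.

On the boundary $\zeta=e^{i\alpha}$ we have $Z=\beta/\cos\alpha$. Where $|Z|\geq\beta'$, both roots are imaginary and $\tau$ is real. By the mean value property, $-\im\tau\,d\alpha/2\pi$ is therefore a probability measure. By symmetry, it gives weight $1/2$ to each of the two sets where $\chi\in\pm[\delta,\delta']$.

On the part of the boundary where $\chi=r_1e^{i\theta}$, we have $Z=1/\cos\theta$ and $\cos\alpha=\beta\cos\theta$. Hence
\[
|\tau|\leq\frac{\beta'|\cos\theta|}{\sqrt{1-\beta'^2\cos^2\theta}},\qquad
\Big|\frac{d\alpha}{d\theta}\Big|\leq\frac{\beta'|\sin\theta|}{\sqrt{1-\beta'^2\cos^2\theta}}.
\]
On the rest of the boundary $\chi$ is real. With $x=\delta'/r_1$ we obtain
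\begin{align}
\int_0^{2\pi}|\tau||\im\chi|\frac{d\alpha}{2\pi}
&\leq\frac{r_1}{2\pi}\int_0^{2\pi}\frac{\beta'^2\sin^2\theta\,|\cos\theta|}{1-\beta'^2\cos^2\theta}\,d\theta
=\frac{4r_1}\pi\int_0^{\pi/2}\frac{x^2\sin\theta\sin2\theta}{1-2x^2\cos2\theta+x^4}\,d\theta\nonumber\\
&=\frac{8r_1}\pi\sum_{j\geq1}\frac{(-1)^{j+1}j}{4j^2-1}\,x^{2j}
\ \leq\ \frac8{3\pi}\frac{\delta'^2}{r_1}.
\label{eq:arc}
\end{align}
Here the last integrand was expanded as $\sin\theta\sum_jx^{2j}\sin2j\theta$. The resulting series alternates with decreasing terms, so its first term is an upper bound.

\subsection{Proof}

Replacing $k$ by $-k$ if necessary, we may assume that $(E(k),k)\in\Sigma$. Let $0<\eta<r_2-r_1$. Local operators generate a dense set of vectors, so we can choose $O$ such that $\nu$ gives positive weight to the set $\{E<E(k)+\eta,\ |q-k|<\eta\}$. By \eqref{eq:W}, for every $s>0$ there is then a real $k_s$ with $|k_s-k|<\eta$ and
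\begin{equation}
W(-is,k_s)\geq C^{-1}e^{-s(E(k)+\eta)},
\label{eq:below}
\end{equation}
where $C$ does not depend on $s$.

The function $W(s\tau(\zeta),k_s+\chi(\zeta)\hat e)$ is holomorphic in the unit disc and continuous on its closure. The logarithm of its modulus is subharmonic, so
\[
\log W(-is,k_s)\leq\int_0^{2\pi}\log\big|W(s\tau,k_s+\chi\hat e)\big|\,\frac{d\alpha}{2\pi}.
\]
Use \eqref{eq:realq} where $\chi$ is real, and \eqref{eq:realt} on the rest of the boundary. Let $E_\pm$ be the infimum of $E(q)$ over the $\eta$-neighbourhood of the segment $k\pm[\delta,\delta']\hat e$. With \eqref{eq:arc} and \eqref{eq:below} we find
\[
-s\big(E(k)+\eta\big)\leq-\frac s2(E_++E_-)+s\,\frac{8v}{3\pi}\frac{\delta'^2}{r_1}+O(\log s).
\]
Divide by $s$ and let $s\to\infty$. All dependence on $O$ disappears, and
\[
E_++E_-\leq2E(k)+2\eta+\frac{16}{3\pi}\frac{v\delta'^2}{r_1}.
\]
Now let $\eta\to0$ and $\delta'\to\delta$. By lower semicontinuity, $E_\pm\to E(k\pm\delta\hat e)$. Finally, $r_1\to r_0$ gives \eqref{eq:upper}. \qed

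\end{document}
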